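\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\nq}[1]{\lVert #1\rVert_q}

\title{Deterministic Interpolation of Sparse Rational Functions\\ in Low Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic quasipolynomial-time algorithm that recovers two coprime sparse polynomials from black-box access to their quotient, over any field of fixed positive characteristic. For $n$ variables, $s$ monomials, individual degree $d$ and characteristic $p$, the running time is $s^{O(p\log d\,\log(nd))}$. To our knowledge, all earlier deterministic algorithms take exponential time.

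The algorithm rests on the identity $1/g=g^{q-1}/g^q$, where $q$ is a power of $p$. We express its effect through the mod-$p$ decomposition, which Andrews used to take $p$th roots of circuits in few variables. We iterate the decomposition logarithmically many times and show that a quotient of sparse polynomials has only quasipolynomially many nonzero components. As a result, an accidental common root of the numerator and denominator can be removed by moving polylogarithmically many coordinates.

The same method separates the numerator from the denominator for sums of sparse fractions and for quotients of read-once oblivious branching programs. When the individual degree is bounded, we obtain a polynomial-time algorithm over every field.
\end{abstract}

\section{Introduction}

Interpolation asks us to recover an algebraic expression from its values. For polynomials with few monomials, the problem is well understood. An $n$-variate polynomial with $s$ monomials and individual degree $d$ can be recovered deterministically in time $\poly(n,s,d)$, over any field \cite{KS01}.

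A single division changes the situation. In \emph{sparse rational interpolation}, we are given a black box for $f/g$, where $f$ and $g$ are coprime and each has at most $s$ monomials. The task is to output $f$ and $g$, up to a common scalar. Few queries are needed, since two candidates $f/g$ and $f'/g'$ are equal exactly when the sparse polynomial $fg'-f'g$ is zero. Randomized algorithms solve the problem in polynomial time. This work is about solving it deterministically.

\subsection{Prior Work}

Kaltofen and Trager \cite{KT90} gave a randomized procedure that turns a black box for a rational function into black boxes for its numerator and denominator. Together with sparse polynomial interpolation, this solves the problem in randomized polynomial time. Faster randomized algorithms appear in \cite{CL11,HL21}.

Grigoriev, Karpinski and Singer \cite{GKS94} gave a deterministic algorithm whose running time is exponential. Chuyoon and Shpilka \cite{CS26} recently met the problem while factoring sparse polynomials of bounded individual degree. They list it as an outstanding open problem, and report that no deterministic algorithm better than exponential is known. They solve two special cases, in which extra information is supplied with the black box.

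Randomness is needed to keep $f$ and $g$ coprime after most variables are fixed. This amounts to finding a point where certain resultants do not vanish. For bounded individual degree, these resultants are sparse, a fact used in \cite{BSV20,CS26}. For unbounded degree they are not: the resultant of two generic polynomials of degree $d$ has exponentially many monomials in $d$.

\subsection{Common Factors in Low Characteristic}

In characteristic zero, there is a general route around dense resultants. Resultants have small constant-depth circuits \cite{AW24}, and such circuits have hitting sets of subexponential size \cite{LST21}. In low characteristic, the underlying lower bounds still hold \cite{For24}. However, the usual passage from lower bounds to hitting sets runs into the problem of taking $p$th roots of circuits.

Andrews \cite{And20} studied that problem through the \emph{mod-$p$ decomposition}
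\[
f=\sum_{r\in\{0,\dots,p-1\}^n} f_r(x)^p\,x^r ,
\]
which he computed gate by gate. There are $p^n$ components, so his procedure is efficient only when there are few variables.

We state our bounds in terms of the same decomposition, with many variables and modulo a power $q$ of $p$ that is polynomial in $d$. The identity $1/g=g^{q-1}/g^q$ lets us follow the decomposition through a division. For a quotient of sparse polynomials, almost all of the $q^n$ components turn out to be zero. The remaining ones can be told apart using few variables, and this makes exhaustive work affordable.

\subsection{Our Results}

Our main result is the following.

\begin{theorem}[informal version of Corollary~\ref{cor:sparse}]
Over a field of characteristic $p>0$, sparse rational interpolation can be solved deterministically in time $s^{O(p\log d\,\log(nd))}$.
\end{theorem}

This is quasipolynomial for every fixed $p$, and remains so when $p$ is polylogarithmic.

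The algorithm looks for an \emph{anchor}: a point such that $f/g$ keeps its full degree on each axis-parallel line through it. The degrees on these lines can be measured with the black box. We show that at any point other than an anchor, their sum can be increased by changing $O(p\log d\log s)$ coordinates. Local search therefore finds an anchor, and we never have to hit a resultant directly. Given an anchor, a telescoping product lets us evaluate $f$ and $g$ separately.

The method also applies when the numerator and denominator have exponentially many monomials.

\begin{theorem}[informal version of Corollary~\ref{cor:sums} and Theorem~\ref{thm:roabp}]
Fix a positive characteristic. Suppose a black box computes a sum of quotients of sparse polynomials, or a quotient of two coprime read-once oblivious branching programs with the same variable order. Then its reduced numerator and denominator can be evaluated separately in deterministic quasipolynomial time.
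\end{theorem}

The telescoping step works in every characteristic. It gives a complete solution in the bounded-degree setting of \cite{CS26}.

\begin{theorem}[informal version of Theorem~\ref{thm:bounded}]
Over any field, sparse rational interpolation can be solved deterministically in time $\poly(n,s^d)$.
\end{theorem}

For unbounded degree, we fall short of the full problem in two ways. Our running time is not polynomial, and it is useful only when the characteristic is small.

Several ingredients have earlier sources. The identity $1/g=g^{q-1}/g^q$ is classical, and appears in work on automatic sequences \cite{CKMR80} and parallel algorithms \cite{FT88}. Anchors come from \cite{KT90}. Finding a small set of variables after a shift is a standard step in identity testing \cite{ASS13}, and Forbes \cite{For15} used it to test divisibility by polynomials of constant degree. Local search over few coordinates has been used to increase the rank of a matrix \cite{Gee99,BJP18}. Our contribution is to detect a cancellation between numerator and denominator through a pole with few components, and to build an algorithm on this.

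Section~\ref{sec:prelim} fixes the model and defines anchors. Section~\ref{sec:decomp} develops the decomposition, and Section~\ref{sec:anchor} uses it to find anchors. Section~\ref{sec:interp} derives the algorithms, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and the parameters $n,s,d,w$ are at least $2$. We write $x=(x_1,\dots,x_n)$, $x^r=\prod_j x_j^{r_j}$ and $x^q=(x_1^q,\dots,x_n^q)$. A polynomial is \emph{$s$-sparse} if it has at most $s$ monomials.

Running times count field operations and queries. We assume that $\F$ has as many elements as the algorithm asks for, a number bounded by its running time. For a smaller finite field, the black box must accept points from an extension of logarithmic degree, as is usual. Such an extension can be built deterministically \cite{Sho90}. Throughout, $\Gamma$ is a fixed set of $M=4n^2d^2+1$ nonzero field elements.

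\subsection{Black Boxes and Sparse Polynomials}

We always write a rational function as $\rho=f/g$ with $f$ and $g$ coprime. If $\rho=0$, we take $g=1$.

\begin{definition}
A \emph{black box of degree $d$} for $\rho$ is specified by a nonzero multiple $\gamma$ of $g$, where $f$ and $\gamma$ have individual degree at most $d$. A point $a\in\F^n$ is \emph{valid} if $\gamma(a)\ne0$. The box returns $\rho(a)$ at valid points and $\bot$ elsewhere.
\end{definition}

In sparse rational interpolation, $\gamma=g$. The algorithm is not told $\gamma$. We use the following standard forms of the results of Klivans and Spielman.

\begin{theorem}[\cite{KS01}]\label{thm:ks}
Let $\F$ be any field.
\begin{enumerate}
\item In time $\poly(n,s,D,m)$, one can construct a set of points in $(\F^*)^n$ with the following property. Any $m$ nonzero $s$-sparse polynomials of degree at most $D$ are simultaneously nonzero at some point of the set.
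\item An $s$-sparse polynomial of degree at most $D$ can be recovered from a black box deterministically in time $\poly(n,s,D)$.
\end{enumerate}
\end{theorem}

\subsection{Degrees and Anchors}

The \emph{degree} of a univariate rational function is the larger of the degrees of its reduced numerator and denominator. The zero function has degree $0$. The degree is unchanged by taking reciprocals and by the substitution $y\mapsto1/y$.

Let $A$ and $B$ have degree at most $\delta$ in $y$. We write $\Res_\delta(A,B)$ for their $2\delta\times2\delta$ Sylvester determinant, with $\Res_0=1$. For $\delta\ge1$, it lies in the ideal $(A,B)$. Over a field, it vanishes exactly when $A$ and $B$ have a common root or both have degree less than $\delta$. So if $B\neq0$, then $\Res_\delta(A,B)\ne0$ exactly when $A/B$ has degree $\delta$.

Put $\Delta_i=\max(\deg_{x_i}f,\deg_{x_i}g)$, and let $R_i=\Res_{\Delta_i}(f,g)$, taken with respect to $x_i$. By Gauss's lemma, $R_i\neq 0$. It has individual degree at most $2d^2$ and total degree at most $2nd^2$.

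\begin{definition}
For a valid point $b$, let $\delta_i(b)$ be the degree of
\[
\rho(b_1,\dots,b_{i-1},y,b_{i+1},\dots,b_n)\in\F(y).
\]
The \emph{score} of $b$ is $\Phi(b)=\sum_i\delta_i(b)$. We call $b$ an \emph{anchor} if $\delta_i(b)=\Delta_i$ for every $i$.
\end{definition}

We have $\delta_i(b)\le\Delta_i\le d$, and $\delta_i(b)=\Delta_i$ exactly when $R_i(b)\ne0$. The anchors are therefore the valid points of maximum possible score.

\begin{lemma}\label{lem:line}
Given a valid point $b$ and an index $i$, we can compute in time $\poly(n,d)$ the reduced form of $\rho$ on the line through $b$ in direction $i$. In particular, we can compute $\Phi(b)$.
\end{lemma}

\begin{proof}
On this line, $\gamma$ is a nonzero polynomial of degree at most $d$. Querying $3d+1$ points therefore gives $2d+1$ values of $\rho$. Find polynomials $A,B$ of degree at most $d$, not both zero, with $A=\rho B$ at these points. This is a linear system, and the restrictions of $f$ and $g$ solve it. On the line, $Ag-Bf$ has degree at most $2d$ and has $2d+1$ roots, so it is zero. Hence $B\ne0$ and $A/B=\rho$. Cancel the gcd of $A$ and $B$.
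\end{proof}

We also need degrees along subspaces. Let $b$ be valid, and let $V=\{b+t_1v_1+\dots+t_kv_k\}$ be an affine subspace. Fix $i$. In $f$ and $g$, replace $x_i$ by $y$ and every other variable by the corresponding coordinate of $b+\sum_jt_jv_j$. This gives polynomials $f_V,g_V\in\F[t,y]$ with $g_V\ne0$. Let $\delta_i(V)$ be the degree of $f_V/g_V$ as a rational function of $y$ over $\F(t)$.

\begin{lemma}\label{lem:subspace}
We have $\delta_i(b)\le\delta_i(V)$ for all $i$. Moreover, let $\Gamma_1,\dots,\Gamma_k\subseteq\F$ have size $M$. Then for some $\tau\in\Gamma_1\times\dots\times\Gamma_k$, the point $b'=b+\sum_j\tau_jv_j$ is valid and satisfies $\delta_i(b')=\delta_i(V)$ for all $i$.
\end{lemma}

\begin{proof}
For each $i$, write $f_V=cA$ and $g_V=cB$ with $A,B$ coprime in $\F[t,y]$. Then $\delta_i(V)=\max(\deg_yA,\deg_yB)$. The resultant $Q_i=\Res_{\delta_i(V)}(A,B)$ is a nonzero polynomial in $t$ of degree at most $2nd^2$.

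If $b'=b+\sum_j\tau_jv_j$ is valid, then $g_V(\tau,y)\ne0$. So $\rho$ equals $A(\tau,y)/B(\tau,y)$ on the $i$th line through $b'$. This gives $\delta_i(b')\le\delta_i(V)$, with equality when $Q_i(\tau)\ne0$. The first claim is the case $\tau=0$.

For the second claim, $\gamma(b+\sum_jt_jv_j)\prod_iQ_i(t)$ is a nonzero polynomial of degree at most $nd+2n^2d^2<M$. It cannot vanish on the whole grid.
\end{proof}

\section{The Mod-$q$ Decomposition of a Rational Function}\label{sec:decomp}

In this section, $\F$ has characteristic $p>0$. We fix $q=p^e$ with $e\ge1$, and put $\kappa=(p-1)e$.

Grouping monomials by their exponents modulo $q$ shows that $\F[x]$ is a free module over $\F[x^q]$, with basis $\{x^r:0\le r_j<q\}$. Since $g^q\in\F[x^q]$ and $1/g=g^{q-1}/g^q$, the same monomials form a basis of $\F(x)$ over $\F(x^q)$.

\begin{definition}
The \emph{mod-$q$ decomposition} of $\rho\in\F(x)$ is the unique expression
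\[
\rho=\sum_{r\in\{0,\dots,q-1\}^n}\rho_r(x^q)\,x^r,\qquad \rho_r\in\F(x).
\]
We write $\nq{\rho}$ for the number of nonzero components $\rho_r$.
\end{definition}

Over a perfect field, each $\rho_r(x^q)$ is a $q$th power, and this is the decomposition of \cite{And20} applied $e$ times. For a polynomial $h$, the quantity $\nq h$ counts the residue classes modulo $q$ that occur among its exponent vectors. In particular, it is at most the number of monomials.

The rules for sums and products in the next lemma follow \cite{And20}. The rule for powers is the one that handles division.

\begin{lemma}\label{lem:rules}
For $\rho,\sigma\in\F(x)$, we have $\nq{\rho+\sigma}\le\nq\rho+\nq\sigma$ and $\nq{\rho\sigma}\le\nq\rho\nq\sigma$. If $\rho\ne0$, then $\nq{\rho^m}\le\nq\rho^{\kappa}$ for every integer $m$, including negative $m$.
\end{lemma}

\begin{proof}
The first bound is immediate. The second holds because $x^rx^{r'}$ is an $\F(x^q)$-multiple of a single basis element. The Frobenius map is additive, so
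\[
\rho^p=\sum_r\rho_r(x^q)^p\,x^{pr},
\]
and hence $\nq{\rho^p}\le\nq\rho$.

Write $m=qm'+\sum_{j<e}m_jp^j$ with $0\le m_j<p$. The factor $\rho^{qm'}$ is a nonzero element of $\F(x^q)$, so it does not affect the number of nonzero components. The remaining factor $\prod_j(\rho^{p^j})^{m_j}$ is a product of at most $\kappa$ functions. Each of them has at most $\nq\rho$ nonzero components.
\end{proof}

\begin{corollary}\label{cor:quotient}
If $f$ and $g\neq0$ are $s$-sparse, then $\nq{f/g}\le s^{\kappa+1}$.
\end{corollary}

\begin{remark}
For fixed $p$, the exponent must grow with $\kappa$. Take $g=1+x_1+\dots+x_n$. Then $g^{q-1}=\prod_{j<e}(1+\sum_ix_i^{p^j})^{p-1}$, and $\nq{1/g}=\binom{n+p-1}{p-1}^e$.
\end{remark}

We will use the decomposition near a point $b$. Substitute $x=b+\eps$ and work modulo $\eps_1^q,\dots,\eps_n^q$. Then $x^q$ becomes the constant $b^q$, so each component becomes a scalar. The next lemma shows that a function with few components is detected by few of the $\eps_j$.

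\begin{lemma}\label{lem:isolate}
Let $b\in(\F^*)^m$ and $E=\Fb[\eps_1,\dots,\eps_m]/(\eps_1^q,\dots,\eps_m^q)$. Suppose $h\in E$ is nonzero and is a linear combination of at most $S$ of the elements $(b+\eps)^r$, where $0\le r_j<q$. Then there is a set $I$ of at most $\log S$ indices such that $h$ stays nonzero when we set $\eps_j=0$ for all $j\notin I$.
\end{lemma}

\begin{proof}
Write $h=\sum_{r\in\mathcal A}c_r(b+\eps)^r$ with all $c_r\ne0$. Start with the set $\mathcal A$. While more than one vector remains, choose a coordinate on which the remaining vectors are not all equal. Add it to $I$, and keep only the vectors with the least frequent value that occurs there. Each step discards at least half of the vectors, so $|I|\le\log S$.

The last vector $r$ is the only member of $\mathcal A$ with restriction $r|_I$. Set $\eps_j=0$ for $j\notin I$. The products $\prod_{j\in I}(b_j+\eps_j)^{a_j}$ with $0\le a_j<q$ form a basis of the resulting ring. The basis element with $a=r|_I$ has coefficient $c_r\prod_{j\notin I}b_j^{r_j}$ in the image of $h$, and this is nonzero.
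\end{proof}

\section{Finding an Anchor}\label{sec:anchor}

Suppose a valid point $b$ is not an anchor. Then on some line through $b$, a zero of $f$ has cancelled a zero of $g$. Moving the line separates the two zeros. We first show that this separation is visible as a pole after an infinitesimal move. We then use the decomposition to find a move that keeps the pole.

\subsection{Cancellations and Poles}

Let $t$ be a tuple of variables, and let $J\subseteq\Fb[t]$ be an ideal with radical $(t)$. The ring $E=\Fb[t]/J$ is local, and its maximal ideal $\m$ is nilpotent. Fix $z\in\Fb$ and put $u=y-z$.

Let $A,B\in\F[t,y]$ with $B(0,y)\ne0$. In the Laurent series ring $E((u))$, the element $B$ is the unit $B(0,y)$ plus a nilpotent. So $A/B$ has an expansion in $E((u))$. The following lemma holds in any characteristic.

\begin{lemma}\label{lem:pole}
Suppose that $A(0,y)/B(0,y)$ has no pole at $z$.
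\begin{enumerate}
\item If $B(0,z)=0$ and the ideal $(A,B)$ contains some $R\in\F[t]$ with $R\notin J$, then $A/B\notin E[[u]]$.
\item If $A/B\notin E[[u]]$, then the degree of $A/B$ over $\F(t)$ is strictly larger than the degree of $A(0,y)/B(0,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, suppose $A/B\in E[[u]]$. Since $R\in(A,B)$, we get $R=hB$ for some $h\in E[[u]]$. As $R\notin J$, we have $h\ne0$. Let $j$ be the largest integer such that all coefficients of $h$ lie in $\m^j$. Then
\[
R\equiv h\cdot B(0,y)\pmod{\m^{j+1}}.
\]
The right side is the product of a nonzero series with coefficients in the vector space $\m^j/\m^{j+1}$ and a nonzero polynomial divisible by $u$. It is therefore nonzero and has zero constant term. The left side does not depend on $u$, which is a contradiction.

For the second claim, write $A=cA'$ and $B=cB'$ with $A',B'$ coprime. The degree of $A/B$ over $\F(t)$ is $\delta=\max(\deg_yA',\deg_yB')$. The function $A(0,y)/B(0,y)=A'(0,y)/B'(0,y)$ has degree at most $\delta$. Suppose its degree equals $\delta$. Then $A'(0,y)$ and $B'(0,y)$ have no common root. Their quotient has no pole at $z$, so $B'(0,z)\ne0$. Thus $B'$ is a unit in $E[[u]]$, and $A/B=A'/B'\in E[[u]]$, contrary to the hypothesis.
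\end{proof}

Every cancellation can be put in the form that this lemma requires. For a point $b$ and an index $i$, write $y=x_i$, and let $h_0(y)$ be the restriction of a polynomial $h$ to the $i$th line through $b$. To \emph{reverse} the pair $(f,g)$ is to substitute $1/y$ for $y$ and multiply both polynomials by $y^{\Delta_i}$.

\begin{lemma}\label{lem:normal}
Let $b$ be valid with $\delta_i(b)<\Delta_i$. By possibly reversing $(f,g)$ and possibly swapping its entries, we obtain a pair $(\tilde f,\tilde g)$ and a point $z\in\Fb$ with the following properties.
\begin{enumerate}
\item We have $\tilde g_0\ne0$ and $\tilde g_0(z)=0$, and $\tilde f_0/\tilde g_0$ has no pole at $z$.
\item The ideal $(\tilde f,\tilde g)$ contains $R_i$.
\item For every affine subspace $V$ through $b$, the degree of $\tilde f_V/\tilde g_V$ is $\delta_i(V)$. The degree of $\tilde f_0/\tilde g_0$ is $\delta_i(b)$.
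\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Delta_i\ge1$, $g_0\neq0$ and $R_i(b)=0$. So either $f_0$ and $g_0$ have a common root $z$, or both have degree less than $\Delta_i$. In the second case, reverse the pair and take $z=0$. Both restrictions now vanish at $z$, and at least one is nonzero. Swap if necessary so that the order of $\tilde g_0$ at $z$ is at most that of $\tilde f_0$. This gives the first property.

Reversing and swapping permute the rows and columns of the Sylvester matrix. Hence $\Res_{\Delta_i}(\tilde f,\tilde g)=\pm R_i$, which gives the second property. The third holds because degrees are unchanged by reciprocals and by $y\mapsto1/y$.
\end{proof}

From now on, $\F$ has characteristic $p$. Substitute $x_j=b_j+\eps_j$ for $j\ne i$. If $J$ contains every $\eps_j^q$, then $\tilde g^q=\tilde g_0^q$ in $E[y]$. The expansion in $E((u))$ is therefore
\begin{equation}\label{eq:expand}
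\frac{\tilde f}{\tilde g}=\frac{\tilde f\,\tilde g^{\,q-1}}{\tilde g_0(y)^q}.
\end{equation}
The denominator on the right does not involve $\eps$.

\subsection{Functions with Few Components}

\begin{lemma}\label{lem:improve}
Let $q>2d^2$ be a power of $p$, let $\rho\ne0$, and suppose $\nq\rho,\nq{1/\rho}\le S$. Let $b\in(\F^*)^n$ be a valid point that is not an anchor. Then we can replace at most $\log S$ coordinates of $b$ by elements of $\Gamma$ so as to obtain a valid point $b'$ with $\Phi(b')>\Phi(b)$.
\end{lemma}

\begin{proof}
Choose $i$ with $\delta_i(b)<\Delta_i$, and take $\tilde f,\tilde g,z$ from Lemma~\ref{lem:normal}. Let $J=(\eps_j^q:j\ne i)$. The polynomial $R_i(b+\eps)$ is nonzero and has individual degree at most $2d^2<q$, so it is not in $J$. By Lemma~\ref{lem:pole}(1), some negative power of $u$ has a nonzero coefficient $h\in E$ in \eqref{eq:expand}.

The substitution $y\mapsto1/y$ preserves $\F(x^q)$ and permutes the basis monomials up to factors from that field. It follows that $\nq{\tilde f/\tilde g}\le S$. Since $\tilde g^q\in\F[x^q]$, we also have
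\[
\nq{\tilde f\tilde g^{q-1}}=\nq{\tilde f/\tilde g}\le S.
\]
So the exponent vectors of $\tilde f\tilde g^{q-1}$ lie in at most $S$ classes modulo $q$. In $E$ we have $(b_j+\eps_j)^q=b_j^q$. By \eqref{eq:expand}, $h$ is therefore a linear combination of at most $S$ elements $\prod_{j\ne i}(b_j+\eps_j)^{r_j}$ with $0\le r_j<q$.

Lemma~\ref{lem:isolate} gives a set $I$ with $|I|\le\log S$ such that $h$ stays nonzero when $\eps_j=0$ for $j\notin I$. Let $V$ be the affine subspace through $b$ in which the coordinates in $I$ vary. Setting these $\eps_j$ to zero is a ring homomorphism, and it maps the expansion of $\tilde f/\tilde g$ to that of $\tilde f_V/\tilde g_V$. The latter thus contains a negative power of $u$. By Lemma~\ref{lem:pole}(2), $\delta_i(V)>\delta_i(b)$.

Finally, apply Lemma~\ref{lem:subspace} with the sets $\Gamma-b_j$ for $j\in I$. It gives a point $b'$ of the required form with $\delta_l(b')=\delta_l(V)\ge\delta_l(b)$ for all $l$. The inequality is strict for $l=i$.
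\end{proof}

\begin{corollary}\label{cor:search}
Under the assumptions of Lemma~\ref{lem:improve} on $q$, $\rho$ and $S\ge2$, suppose we are given $S$ and one valid point in $(\F^*)^n$. Then we can find an anchor deterministically in time $(nd)^{O(\log S)}$.
\end{corollary}

\begin{proof}
From the current point, try every way of replacing at most $\log S$ coordinates by elements of $\Gamma$. There are at most $(nM+1)^{\log S}$ candidates. Score the valid ones using Lemma~\ref{lem:line}, and move to one of higher score if there is one. All points visited lie in $(\F^*)^n$. The score is an integer between $0$ and $nd$, so there are at most $nd$ moves. By Lemma~\ref{lem:improve}, the final point is an anchor.
\end{proof}

\subsection{Read-Once Oblivious Branching Programs}

A \emph{read-once oblivious algebraic branching program} (ROABP) of width $w$ and degree $d$ computes a product
\[
N_1(x_{\pi(1)})\cdots N_n(x_{\pi(n)}).
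\]
Here $\pi$ is the \emph{variable order}, and the \emph{layers} $N_j$ are matrices with at most $w$ rows and columns. Their entries are univariate polynomials of degree at most $d$. The first layer is a row and the last is a column.

An ROABP may have exponentially many components, so Lemma~\ref{lem:isolate} does not apply. We use the following hitting set instead. The first quasipolynomial construction, for a known order, is due to Forbes and Shpilka \cite{FS13}.

\begin{theorem}[\cite{AGKS15}]\label{thm:agks}
Over any sufficiently large field, one can construct in time $(ndw)^{O(\log n)}$ a set of points with the following property. Every nonzero polynomial computed by an ROABP of width $w$ and degree $d$, in any variable order, is nonzero at some point of the set.
\end{theorem}

\begin{lemma}\label{lem:roabp}
Suppose $f$ and $g$ have ROABPs of width $w$ and degree $d$ in the same order. Let $q=p^e>2nd^2$ and $\kappa=(p-1)e$. Let $\mathcal H$ be the set from Theorem~\ref{thm:agks} for width $qw^{\kappa+1}$ and degree $q$. If $b$ is valid and is not an anchor, then for some $v\in\mathcal H$ and $\tau\in\Gamma$, the point $b+\tau v$ is valid and has higher score.
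\end{lemma}

\begin{proof}
Choose $i$ with $\delta_i(b)<\Delta_i$, and take $\tilde f,\tilde g,z$ from Lemma~\ref{lem:normal}. Reversal acts only on the layer that reads $y$, once we discard the powers of $y$ above $\Delta_i$ from that layer. So $\tilde f$ and $\tilde g$ still have width $w$.

Raising every entry to the $p$th power computes the $p$th power of an ROABP, with the same width. Taking Kronecker products of layers multiplies two ROABPs and multiplies their widths. Hence
\[
N=\tilde f\,\tilde g^{\,q-1}=\tilde f\prod_{j<e}\bigl(\tilde g^{\,p^j}\bigr)^{p-1}
\]
has an ROABP of width $w^{\kappa+1}$.

This time, let $J=(\eps)^q$ be the $q$th power of the ideal generated by the $\eps_j$, $j\neq i$. Since $\deg R_i<q$, we have $R_i(b+\eps)\notin J$. By Lemma~\ref{lem:pole}(1), some power $u^{-k}$ with $k\ge1$ has a nonzero coefficient in \eqref{eq:expand}.

Let $\lambda:\F[y]\to\Fb$ send $h$ to the coefficient of $u^{-k}$ in $h/\tilde g_0^q$. Substitute $x_j=b_j+\eps_j$ in $N$ for $j\ne i$, and apply $\lambda$ to the coefficient of each monomial in $\eps$. The result $P\in\Fb[\eps]$ is not in $J$. So it has a nonzero homogeneous part $P_m$ of some degree $m<q$. Choose an $\F$-linear map $\mu:\Fb\to\F$ such that $\mu(P_m)\ne0$, where $\mu$ acts on coefficients.

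An ROABP is linear in each layer. We therefore obtain an ROABP over $\F$ for $\mu(P)$ by shifting the other layers and applying $\mu\circ\lambda$ to the entries of the layer that reads $y$. Recording in each node the degree accumulated so far gives an ROABP for $\mu(P_m)$, of width at most $qw^{\kappa+1}$ and degree less than $q$. Hence $P_m(v)\ne0$ for some $v\in\mathcal H$.

Let $V=\{b+tv\}$. The substitution $\eps_j\mapsto tv_j$ maps $E$ to $\Fb[t]/(t^q)$, and the image of $P$ is nonzero. So the expansion of $\tilde f_V/\tilde g_V$ contains a negative power of $u$. Lemma~\ref{lem:pole}(2) gives $\delta_i(V)>\delta_i(b)$, and Lemma~\ref{lem:subspace} supplies $\tau$.
\end{proof}

\section{Interpolation from an Anchor}\label{sec:interp}

\subsection{Separating the Numerator and Denominator}

An anchor controls only the axis-parallel lines through it. We reach other points by changing one coordinate at a time. The next lemma is a deterministic variant of the separation procedure of \cite{KT90}, and it holds over every field.

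\begin{lemma}\label{lem:separate}
Given an anchor $b$ and any point $a\in\F^n$, we can compute $f(a)/g(b)$ and $g(a)/g(b)$ deterministically in time $\poly(n,d)$.
\end{lemma}

\begin{proof}
For $0\le i\le n$, let $c_i(t)$ agree with $b+t(a-b)$ in the first $i$ coordinates and with $b$ in the others. Then $c_0(t)=b$ and $c_n(1)=a$. The points $c_{i-1}(\tau)$ and $c_i(\tau)$ lie on one line in direction $i$.

Call $\tau\in\F$ \emph{usable} if, for every $1\le i\le n$, the point $c_i(\tau)$ is valid and $\delta_i(c_i(\tau))=\Delta_i$. We can test this by Lemma~\ref{lem:line}, because $\Delta_i=\delta_i(b)$. The unusable values are the roots of
\[
\prod_{i=1}^n\gamma(c_i(t))\,R_i(c_i(t)).
\]
This polynomial is nonzero at $t=0$, since $b$ is an anchor. Its degree is at most $3n^2d^2$. So $\Gamma$ contains at least $nd+1$ usable values.

Let $\tau$ be usable. On the line in direction $i$ through $c_i(\tau)$, the restrictions of $f$ and $g$ are coprime. The reduced denominator found by Lemma~\ref{lem:line} is thus a scalar multiple of the restriction of $g$. From it we compute $g(c_i(\tau))/g(c_{i-1}(\tau))$. Multiplying these ratios gives
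\[
\prod_{i=1}^n\frac{g(c_i(\tau))}{g(c_{i-1}(\tau))}=\frac{g(c_n(\tau))}{g(b)}.
\]
Multiplying further by $\rho(c_n(\tau))$ gives $f(c_n(\tau))/g(b)$. Both are polynomials in $\tau$ of degree at most $nd$. Interpolate them and evaluate at $\tau=1$.
\end{proof}

\subsection{Fields of Low Characteristic}

If $\rho=0$, then every valid point is an anchor, and the searches above stop at once. We may therefore assume $\rho\ne0$ in the proofs below.

\begin{corollary}\label{cor:sparse}
Let $\F$ have characteristic $p>0$. Let $f$ and $g\ne0$ be coprime $s$-sparse polynomials in $n$ variables, of individual degree at most $d$. Suppose we are given $n,s,d$ and a black box for $f/g$ with $\gamma=g$. Then we can output $cf$ and $cg$, for some nonzero scalar $c$, deterministically in time $s^{O(p\log d\,\log(nd))}$.
\end{corollary}

\begin{proof}
Let $q$ be the least power of $p$ that exceeds $2d^2$, so that $\kappa=O(p\log d)$. By Corollary~\ref{cor:quotient}, both $\nq\rho$ and $\nq{1/\rho}$ are at most $S=s^{\kappa+1}$. Theorem~\ref{thm:ks}(1) provides a valid point in $(\F^*)^n$. Corollary~\ref{cor:search} then finds an anchor $b$ in time
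\[
(nd)^{O(\log S)}=s^{O(p\log d\,\log(nd))}.
\]
Lemma~\ref{lem:separate} gives black boxes for the $s$-sparse polynomials $f/g(b)$ and $g/g(b)$. Recover them with Theorem~\ref{thm:ks}(2).
\end{proof}

In the next two results, $f$ and $g$ may be too dense to write down. To \emph{separate} $\rho$ means to produce a procedure that evaluates $cf$ and $cg$ at any point, for one fixed scalar $c\ne0$. The procedure may query the black box, and must run in time polynomial in $n$ and the degree of the box.

\begin{corollary}\label{cor:sums}
Let $\F$ have characteristic $p>0$, and let $\rho=\sum_{j=1}^mf_j/g_j$. Suppose all $f_j$ and $g_j$ are $s$-sparse and have individual degree at most $d$. Given a black box for $\rho$ with $\gamma=\prod_jg_j$, we can separate $\rho$ deterministically in time $(nmd)^{O(p^2\log^2(md)\log(ms))}$.
\end{corollary}

\begin{proof}
The box has degree $md$. Let $q$ be the least power of $p$ that exceeds $2(md)^2$, so that $\kappa=O(p\log(md))$. Lemma~\ref{lem:rules} gives $\nq\rho\le ms^{\kappa+1}$ and $\nq{1/\rho}\le(ms^{\kappa+1})^\kappa$. Find a valid point by applying Theorem~\ref{thm:ks}(1) to $g_1,\dots,g_m$. Then use Corollary~\ref{cor:search} and Lemma~\ref{lem:separate}, with $md$ in place of $d$.
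\end{proof}

\begin{theorem}\label{thm:roabp}
Let $\F$ have characteristic $p>0$. Let $f$ and $g\ne0$ be coprime, and suppose they have ROABPs of width $w$ and degree $d$ in a common unknown order. Given a black box for $f/g$ with $\gamma=g$, we can separate $f/g$ deterministically in time $w^{O(p\log n\,\log(nd))}$.
\end{theorem}

\begin{proof}
Let $q$ be the least power of $p$ that exceeds $2nd^2$. Then $q\le2pnd^2$ and $\kappa=O(p\log(nd))$. The set $\mathcal H$ of Lemma~\ref{lem:roabp} can be built within the stated time. It contains a valid point, because $g$ is a nonzero ROABP.

Start at that point. Repeatedly move from $b$ to a valid point $b+\tau v$ of higher score, with $v\in\mathcal H$ and $\tau\in\Gamma$. This stops after at most $nd$ moves, and by Lemma~\ref{lem:roabp} it stops at an anchor. Now apply Lemma~\ref{lem:separate}.
\end{proof}

\subsection{Bounded Individual Degree over Any Field}

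When $d$ is constant, the resultants are sparse, as observed in \cite{BSV20}. No local search is needed, and the characteristic plays no role.

\begin{theorem}\label{thm:bounded}
Over any field, the interpolation problem of Corollary~\ref{cor:sparse} can be solved deterministically in time $\poly(n,s^d)$.
\end{theorem}

\begin{proof}
The Sylvester matrix defining $R_i$ has at most $2d$ rows, and each row contains at most $s$ monomials in total. So $R_i$ is $s^{2d}$-sparse. Apply Theorem~\ref{thm:ks}(1) to $g,R_1,\dots,R_n$. The resulting set has size $\poly(n,s^d)$ and contains an anchor. Any valid point of maximum score in this set is then an anchor. Finish with Lemma~\ref{lem:separate} and Theorem~\ref{thm:ks}(2).
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

We have shown that, in fixed positive characteristic, sparse rational functions can be interpolated deterministically in quasipolynomial time. The mod-$q$ decomposition of such a function has few nonzero components, and this allows a search over few coordinates to undo any cancellation. The following questions remain.

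\begin{enumerate}
\item Is there a deterministic polynomial-time algorithm for unbounded degree, even in characteristic $2$? By the remark after Corollary~\ref{cor:quotient}, a better bound on the number of components cannot give one.
\item Is there a quasipolynomial-time algorithm in characteristic zero? Lemmas~\ref{lem:pole} and~\ref{lem:separate} hold there, so what is missing is a substitute for \eqref{eq:expand}.
\item Our search for an anchor is adaptive. Is there an explicit set of quasipolynomial size that contains an anchor for every coprime pair of sparse polynomials?
\item Suppose $\rho$ is a quotient of sparse polynomials that need not be coprime. Corollary~\ref{cor:sums} lets us evaluate its reduced numerator and denominator. In fixed characteristic, do these have quasipolynomially many monomials? This is closely related to the question of von zur Gathen and Kaltofen \cite{GK85} on the sparsity of factors.
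\end{enumerate}

\end{document}
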